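\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Stability of Retrial Queues with General Retrial Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In many service systems a blocked customer leaves and tries again later. When the retrial times are exponential or phase-type, the standard models are stable exactly when the load is below capacity. In this paper, we study renewal arrivals with arbitrary service times $S$ and retrial times $R$. We prove that the single server queue is stable if and only if its load is below one and
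$$\int_0^\infty \E\min\{1,S^2\,\PP(R>t)\}\,dt<\infty,$$
where $S$ is first rounded up to the common lattice of the interarrival and retrial times, if there is one. For several servers we give a sufficient test and a necessary test, which agree for power law tails at every non-integer load. We discuss two applications. With Poisson arrivals and constant retrial times, the queue is stable at every load below capacity. With heavy tails, the $M/G/1$ retrial queue can be unstable at every positive arrival rate, even though all means are finite.
\end{abstract}

\section{Introduction}

Repeated attempts are a basic feature of systems that have no waiting room. A caller who hears a busy signal dials again, a rejected request is sent again after a timeout, and an optical packet that finds its output occupied travels once more around a fiber loop. Retrial queues describe these situations by placing the blocked customers in an \emph{orbit}, from which each returns independently after a random time. They have been studied since the work of Cohen \cite{cohen}; see the books \cite{artalejo,falin}.

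The first question about such a system is whether it is stable, and there is a natural guess. A large orbit generates attempts so quickly that the servers are almost never idle, so the usual load condition should be the answer. For exponential retrial times this has been confirmed in considerable generality by Altman and Borovkov \cite{altman}, Morozov \cite{morozov}, and Morozov and Phung-Duc \cite{mpd}. Liang and Kulkarni \cite{liang} showed in 1993 that the guess can fail for general distributions, and they proved it for one server when the interarrival and retrial times are finite mixtures of Erlang distributions. Their example raises the question of what the correct condition is.

Subsequent work has widened the class in which the guess holds. He, Li, and Zhao \cite{he} treat multiserver queues with phase-type service and retrial times, and Morozov and Nekrasova \cite{mn} treat retrial times that are new better than used. Kernane \cite{kernane} gives conditions for Poisson input and general retrial times by the method of renovating events. The closest work to ours is that of Nekrasova \cite{nekrasova}, who obtains sufficient conditions for one server with general retrial times through Lorden's inequality, a second moment bound. Fiems \cite{fiems22} describes general retrial times as an open direction, and in \cite{fiems23} analyzes an $M/D/1$ queue with constant retrial times through an equivalence with polling systems. To our knowledge, no necessary and sufficient condition was known for general retrial times, even for the $M/G/1$ queue.

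Two effects make the general case difficult. First, a large orbit need not keep the servers busy. If the retrial time is constant, each customer returns forever at the same phase of a cycle, and the whole orbit may be concentrated on a few phases. Second, a long service magnifies the tail of the retrial time. A service of length $s$ blocks on the order of $s$ customers, each of whom fails on the order of $s$ times. It therefore causes about $s^2$ retrial times to be drawn, and some of these may be very long. We show that the first effect costs nothing beyond a rounding of the service times, while the second produces a new stability condition.

\subsection{Main Contributions of Paper}

We settle the stability problem for the $GI/GI/1$ retrial queue with an arbitrary retrial distribution (Corollary~\ref{cor:exact}). No density, aging, or higher moment assumption is made. The same criterion is exact for $c$ servers when the offered load $\rho$ exceeds $c-1$. For every $c$ we prove a sufficient condition (Theorem~\ref{thm:suff}) and a necessary condition (Theorem~\ref{thm:nec}). They show that $\rho<c$ is the exact criterion if the retrial time has finite variance, or if it has finite mean and the service time has finite variance. For power law tails with exponent $\alpha$ for retrials and $\beta$ for services, and for non-integer $\rho<c$, they show that stability is equivalent to
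$$\alpha\bigl(1+\lceil c-\rho\rceil(\beta-1)\bigr)>2 .$$

Our drift estimate uses fluid limits in the manner of Rybko and Stolyar \cite{rybko} and Dai \cite{dai}, here with values in the measures on a circle. One step is the familiar Fourier proof of the Choquet--Deny theorem \cite{choquet}. The role of $\lceil c-\rho\rceil$ simultaneous long services is known from ordinary multiserver queues; see \cite{foss,scheller}.

\subsection{Organization of Paper}

Section~\ref{sec:model} defines the model and collects facts from renewal theory. Section~\ref{sec:main} contains the main analysis, Section~\ref{sec:app} applies it to constant and heavy-tailed retrial times, and Section~\ref{sec:end} describes the cases that remain open. The following table lists the recurring notation.

\begin{center}
\begin{tabularx}{\textwidth}{c|X}
Symbol & Definition\\ \hline
$A,S,R$ & Generic interarrival, service, and retrial times\\
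$g$ & Span of the common lattice of $A$ and $R$, or $0$ if there is none\\
$\lambda,\mu,\rho$ & $1/\E A$, $1/\E S$, and $\lambda \E S$, after $S$ is rounded up to that lattice\\
$p(t)$ & Retrial tail $\PP(R>t)$\\
$Q(t)$ & Number of customers in orbit at time $t$\\
$\kappa,\kappa'$ & $\lceil c-\rho\rceil$ and $\lfloor c-\rho\rfloor+1$, which are equal unless $\rho$ is an integer\\
$h_+,h_-$ & Functions in the sufficient and necessary tests\\
$\ell$ & Length of a block of time\\
\end{tabularx}
\end{center}

\section{The $GI/GI/c$ Retrial Queue}\label{sec:model}

There are $c$ identical servers and no waiting room. Customers arrive according to a renewal process and make a first attempt on arrival. If a server is free, the attempt results in the \emph{start} of a service. Otherwise it is a \emph{failure}, and the customer stays in orbit for a retrial time before attempting again. The interarrival, service, and retrial times are independent copies of finite, strictly positive random variables $A$, $S$, and $R$, with $\E A,\E S<\infty$. When events coincide, service completions are processed first and attempts are then processed in order of seniority. The state at time $t$ includes all events at $t$.

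The system is empty at time $0$. We call it \emph{stable} if the family $\{Q(t):t\ge0\}$ is tight; Corollary~\ref{cor:regen} strengthens this to positive recurrence. We assume throughout that
\begin{equation}\label{eq:nontrivial}
\PP(S>A_1+\dots+A_c)>0,
\end{equation}
since otherwise no customer is ever blocked.

It is convenient to give each customer a \emph{clock}. This is a renewal process with steps distributed as $R$, whose first point is the arrival time of the customer. The customer attempts at the points of the clock until admitted, and the clock keeps running afterwards. The \emph{overshoot} of a clock at $t$ is the distance to its first point after $t$. For a customer in orbit, this is the residual retrial time. We write $\F_t$ for the history up to $t$, including all residual times at $t$. Service times are drawn when they start, unless we say otherwise.

\subsection{Comparison to the Ordinary Queue}

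In an ordinary queue a server can begin new work as soon as it is free. Here it must wait for an attempt. Let $g$ be the largest positive number such that $A$ and $R$ both lie in $g\ZZ$ almost surely, and let $g=0$ if there is no such number. If $g>0$, all attempts occur on $g\ZZ$. Replacing $S$ by $g\lceil S/g\rceil$ then changes neither the outcome of any attempt nor Condition~\eqref{eq:nontrivial}. \emph{We make this replacement from now on}, and set
$$\lambda=1/\E A,\qquad \mu=1/\E S,\qquad \rho=\lambda\E S,\qquad p(t)=\PP(R>t).$$
For example, if $A$ is uniform on $\{1,3\}$, $R=1$, and services last $3/2$, then the nominal load is $3/4$ but $\rho=1$. With Poisson arrivals $g=0$ and no rounding occurs.

\subsection{Review of Relevant Renewal Theory}

We use the elementary renewal theorem, the lattice and non-lattice renewal theorems, and the fact that a renewal measure is uniformly bounded on unit intervals; see \cite[Chapter V]{asmussen}. The next lemma records the consequences that we need. The letter $C$ denotes constants that depend only on the model, and $C_\ell$ denotes constants that may also depend on $\ell$.

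\begin{lemma}\label{lem:ren}
\begin{enumerate}
\item[(a)] Given the past at a fixed time or at a start, the numbers of subsequent arrivals and starts in an interval of length $x\ge1$ have second moments at most $Cx^2$. There are at most $\lambda x+o(x)$ arrivals, and at most $\mu x+o(x)$ starts at each server, in mean and in probability, uniformly in the past.
\item[(b)] The residual interarrival and service times at $t$ are tight over $t\ge0$.
\item[(c)] Let $\E R<\infty$. Condition on a clock up to one of its points $s\le t$, and let $O$ be its overshoot at $t$. Then
$$\PP(O>y)\le \omega(y):=C\sum_{i\ge0}p(y+i),$$
and $\omega(y)\to0$. If $s>t-\ell$ and $\ell\ge1$, then also
$$\PP(y<O\le z)\le C\ell\,\PP(y<R\le z+\ell),\qquad 0\le y<z\le\infty .$$
\item[(d)] Let $N$ be the number of events that occur in an adapted sequence of almost surely finite length, and let $\Lambda$ be the sum of their successive conditional probabilities. Then $\E\exp(zN-(e^z-1)\Lambda)\le1$ for all real $z$.
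\end{enumerate}
\end{lemma}

\begin{proof}
Consecutive starts at one server are separated by at least a fresh service time. Each count in (a) is therefore dominated by one plus an ordinary renewal count. For (c), sum over the position of the last clock point at or before $t$. A point in $(t-i-1,t-i]$ must be followed by a step longer than $y+i$, which gives the first bound. There are on average at most $C\ell$ points in $[s,t]$, which gives the second. The first of these computations also proves (b), in view of (a). Part (d) follows by successive conditioning from $1+q(e^z-1)\le\exp(q(e^z-1))$.
\end{proof}

\section{Stability of the $GI/GI/c$ Retrial Queue}\label{sec:main}

Subsection~\ref{ss:lem} provides two technical lemmas. In Subsection~\ref{ss:drift} we use them to show that the orbit shrinks on average whenever many of its customers are due to return soon. In Subsection~\ref{ss:suff} we control the remaining customers and obtain the sufficient condition. Subsection~\ref{ss:nec} proves the converse.

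\subsection{Definitions and Technical Lemmas}\label{ss:lem}

Until Subsection~\ref{ss:nec}, assume that $\rho<c$ and $\E R<\infty$. Set
$$\kappa=\lceil c-\rho\rceil,\qquad \sigma=c-\kappa+1-\rho>0,\qquad \delta_0=\frac{\sigma}{2+\E S},\qquad \theta=\frac{\delta_0}{2(\lambda+\delta_0)},$$
so that
\begin{equation}\label{eq:theta}
\lambda\theta-\delta_0(1-\theta)=-\delta_0/2 .
\end{equation}

If $R$ is lattice, we choose the unit of time so that its span is $1$. Each customer then has a fixed \emph{phase} in $\TT=\mathbb{R}/\ZZ$, namely the common value modulo $1$ of its clock points. Phases lie in the group $G$, where $G=g\ZZ/\ZZ$ if $g>0$ and $G=\TT$ if $g=0$. Let $H$ be the uniform probability measure on $G$.

For an integer $\ell\ge1$, let $K_\ell=\lceil(c\mu+1)\ell\rceil$. We call a state \emph{$\ell$-crowded} if
\begin{itemize}
\item fewer than $\kappa$ residual service times exceed $\theta\ell$, and
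\item at least $K_\ell$ customers in orbit have residual retrial time at most $\theta\ell$.
\end{itemize}
When $g>0$ we only consider states whose residual times lie in $g\ZZ$.

In this subsection and the next, the system is started at time $0$ from an $\ell$-crowded state. We \emph{tag} $K_\ell$ of the customers with residual time at most $\theta\ell$, together with all new arrivals. For an open interval $J\subset(0,2)$ of length less than $1/2$, let $Q^J(t)$ be the number of tagged customers in orbit whose phase lies in $J$ modulo $1$. If $R$ is non-lattice, let $Q^J(t)$ count all tagged customers in orbit. The first lemma says that a well populated set of phases produces failures.

\begin{lemma}\label{lem:sat}
Fix $J$, $\eta>0$, and $\theta'>\theta$. As $\ell\to\infty$,
$$\PP\bigl(Q^J(n)\ge\eta\ell\text{ and there is no failure in }n+J\bigr)\to0,$$
uniformly over $\ell$-crowded initial states and over $n\in[\theta'\ell,\ell]$, where $n$ is an integer if $R$ is lattice.
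\end{lemma}

\begin{proof}
Fix $L$. By the renewal theorem there are an integer $L'\ge L$ and $\gamma>0$ with the following property. A clock started at $y\in(0,L]$, with $y\in J$ modulo $1$ in the lattice case, has a point in $L'+J$ with probability at least $\gamma$. Put $s=n-L'$, which exceeds $\theta\ell$ for large $\ell$.

By Lemma~\ref{lem:ren}(c), the mean number of tagged customers in orbit at $s$ with residual time above $L$ is at most $C\ell\omega(L)$. The mean number of arrivals in $(s,n]$ is at most $CL'$. Hence, outside an event of probability $C\omega(L)/\eta+o(1)$, the inequality $Q^J(n)\ge\eta\ell$ implies that at least $\eta\ell/2$ customers counted by $Q^J(s)$ have residual time at most $L$.

Given $\F_s$, the clocks of these customers are independent. With probability tending to one, at least $\gamma\eta\ell/4$ of them have a point in $n+J$. If there is no failure in $n+J$, all of the latter start service in $(s,n+2]$. By Lemma~\ref{lem:ren}(a), so many starts have probability $o(1)$. Let $\ell\to\infty$ and then $L\to\infty$.
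\end{proof}

The second lemma is deterministic and concerns the lattice case. Let $F$ be the law of $S$ modulo $1$, and define a function on $\TT$ by
$$m(z)=\sum_{i\ge0}\PP(S>z+i),\qquad 0\le z<1 .$$
It is right-continuous and of bounded variation, and $0\le m\le1+\E S$. Its distributional derivative is the unit mass at $0$ minus $F$. If $g>0$, it is constant on each cell $[x,x+g)$ with $x\in G$. In both cases $m*H=\int_\TT m=\E S$. In the application below, $a$ is the rate of starts at each phase, $u$ is the mean number of idle servers, and $K$ is the set of populated phases. We write $|a|$ for the total mass of $a$.

\begin{lemma}\label{lem:circle}
Let $0\le\lambda_0\le\lambda$ and $c_0\ge\rho+\sigma$. Let $a$ be a finite nonnegative measure on $G$ such that $u=c_0-m*a\ge0$, and let $K\subset G$ be closed and nonempty. Suppose that
\begin{enumerate}
\item[(i)] $a\ge\lambda_0H$ on $G\setminus K$;
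\item[(ii)] for every $x\in K$, we have $u(x)=0$ if $g>0$, and $u(x-)\le a(\{x\})$ if $g=0$.
\end{enumerate}
Then $|a|\ge\lambda_0+\delta_0$.
\end{lemma}

\begin{proof}
The distributional derivative of $u$ is $F*a-a$. Let $f$ be the density, with respect to $H$, of the absolutely continuous part of $a$. We claim that
\begin{equation}\label{eq:super}
u=0\quad\text{and}\quad f\ge F*f\qquad H\text{-a.e.\ on }K.
\end{equation}
If $g>0$, this holds because $(F*a-a)(\{x\})=u(x)-u(x-g)\le0$ for $x\in K$. If $g=0$, then (ii) shows that $u$ vanishes on $K$ outside a countable set. The function $u$ is differentiable almost everywhere, and its derivative is the density of the absolutely continuous part of $F*a-a$. That density is at least $F*f-f$. Since $u\ge0$, the derivative is zero at every zero of $u$ where it exists. This proves \eqref{eq:super}.

Let $\varphi=(\lambda_0-f)^+$. It vanishes almost everywhere off $K$ by (i), so \eqref{eq:super} gives $\varphi\le F*\varphi$ almost everywhere. The two sides have the same integral, and hence $\varphi=F*\varphi$.

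Suppose first that $\varphi$ is not zero. Let $\chi$ be a nontrivial character of $G$ with $\hat\varphi(\chi)\ne0$. Then $\hat F(\chi)=1$, so the coefficient of $F*a-a$ at $\chi$ vanishes. This measure is the derivative of $u$, or its first difference when $g>0$, so $\hat u(\chi)=0$. Parseval's identity and \eqref{eq:super} now give
$$0=\int\varphi u\,dH=\int\varphi\,dH\int u\,dH .$$
Thus $0=\int u\,dH=c_0-|a|\E S$, and $|a|\ge\lambda+\mu\sigma\ge\lambda_0+\delta_0$.

Suppose instead that $\varphi=0$. Then $a'=a-\lambda_0H$ is a nonnegative measure, and
$$u=c_0-\lambda_0\E S-m*a'\ge\sigma-(1+\E S)|a'|$$
everywhere. At a point $x\in K$, condition (ii) gives either $u(x)=0$ or $u(x-)\le a'(\{x\})\le|a'|$. In both cases $\sigma\le(2+\E S)|a'|$.
\end{proof}

\subsection{Mean Drift of a Crowded Orbit}\label{ss:drift}

We now combine the two lemmas. The resulting estimate does not depend on how the orbit is distributed over the phases.

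\begin{proposition}\label{prop:drift}
Let $\delta=\delta_0/3$. For all sufficiently large $\ell$ and every $\ell$-crowded initial state,
$$\E[Q(\ell)-Q(0)]\le-\delta\ell .$$
\end{proposition}

\begin{proof}
The difference $Q(\ell)-Q(0)$ is the number of arrivals minus the number of starts in $(0,\ell]$.

\emph{Non-lattice retrial times.} By Lemma~\ref{lem:ren}(a), with probability tending to one at least $\ell/2$ tagged customers stay in orbit throughout $[0,\ell]$. If a server is idle at time $t$, then $(t,t+\epsilon)$ either contains a start or contains no failure. Lemma~\ref{lem:sat} with $J=(0,\epsilon)$ therefore bounds the mean total idle time in $(\theta\ell,\ell]$ by $c(\theta'-\theta)\ell+C\epsilon\ell+o(\ell)$. As $\epsilon$ and $\theta'$ are arbitrary, this mean is $o(\ell)$.

At least $c-\kappa+1=\rho+\sigma$ servers are free of their initial services after time $\theta\ell$. The services that start in $(0,\ell]$ thus have mean total length at least $(\rho+\sigma)(1-\theta)\ell-o(\ell)$. By Wald's identity their mean number is at least $(\lambda+\delta_0)(1-\theta)\ell-o(\ell)$, and \eqref{eq:theta} gives the result.

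\emph{Lattice retrial times: passage to a limit.} Suppose that the assertion fails along a sequence $\ell\to\infty$ of crowded states. Passing to a subsequence, assume that the initial residual interarrival time and the $c$ initial residual service times, divided by $\ell$, converge to $t_0,t_1,\dots,t_c\in[0,\infty]$. Put
$$\lambda(t)=\lambda\mathbf 1\{t>t_0\},\qquad c(t)=\#\{i\ge1:t_i<t\}.$$
Then $c(t)\ge\rho+\sigma$ for $t>\theta$.

Map a time $s\in(0,\ell]$ to $(s/\ell,\ s\bmod1)\in[0,1]\times\TT$. Let $\nu^\ell$, $\zeta^\ell$, and $\tilde\zeta^\ell$ place mass $1/\ell$ at the images of the arrivals, the starts, and the starts of tagged customers, respectively. Let $\iota^\ell$ be the image of the measure whose density is $1/\ell$ times the number of idle servers. Let $q^\ell_t$ place mass $1/\ell$ at the phase of each tagged customer in orbit at time $t\ell$. Then
\begin{equation}\label{eq:balance}
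q^\ell_t=q^\ell_0+(\nu^\ell-\tilde\zeta^\ell)((0,t]\times\cdot\,),\qquad \tilde\zeta^\ell\le\zeta^\ell .
\end{equation}
For continuous $\psi$, set $\psi^\sharp(t,y)=\int_0^1\psi(t,y+z)m(z)\,dz$. The following limits hold in probability:
\begin{align}
&\nu^\ell(\psi)\to\iint\psi(t,x)\lambda(t)\,dt\,H(dx),\qquad (|\zeta^\ell|-c\mu)^+\to0,\label{eq:F1}\\
&\iota^\ell(\psi)+\zeta^\ell(\psi^\sharp)\to\iint\psi(t,x)c(t)\,dt\,dx,\label{eq:F2}\\
&\ell^{-1}\#\{n\in\ZZ\cap[\theta'\ell,\ell]:\ Q^J(n)\ge\eta\ell,\text{ no failure in }n+J\}\to0.\label{eq:F3}
\end{align}

For \eqref{eq:F1}, the definition of $g$ implies that $\E\chi(A)\ne1$ for each nontrivial character $\chi$ of $G$. The sum of $\chi$ over the first $N$ arrival times therefore has second moment $O(N)$. The law of large numbers and Lemma~\ref{lem:ren}(a) give the rest.

For \eqref{eq:F2}, integrate $\psi(s/\ell,s)/\ell$ against the number of servers not occupied by an initial service. This converges to the right side, and the idle servers contribute $\iota^\ell(\psi)$. Let the new services start at times $s_i$ and have lengths $S_i$. In probability, $\max_iS_i=o(\ell)$ and $\sum_iS_i=O(\ell)$, and at most $c$ of these services extend beyond $\ell$. Up to $o(1)$, they thus contribute
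$$\frac1\ell\sum_i\int_0^{S_i}\psi(s_i/\ell,s_i+z)\,dz .$$
The $i$th integral has conditional mean $\psi^\sharp(s_i/\ell,s_i)$ and is bounded by $\|\psi\|_\infty S_i$. Truncating the $S_i$ and using the orthogonality of martingale differences proves \eqref{eq:F2}. Finally, \eqref{eq:F3} follows from Lemma~\ref{lem:sat}.

Along a further subsequence, these limits hold almost surely for a countable dense set of $\psi$, all rational $\eta$ and $\theta'$, and all $J$ with rational endpoints. Fix such an outcome. Take any subsequence along which $\zeta^\ell,\tilde\zeta^\ell,\iota^\ell,q_0^\ell$ converge weakly, to $\zeta,\tilde\zeta,\iota,q_0$. Applied to functions of $t$ alone, \eqref{eq:F2} shows that $\zeta=dt\,a_t(dx)$, with $a_t$ a measure on $G$ and $|a_t|\le c\mu$. Applied to general $\psi$, it shows that $\iota$ has density
$$u_t=c(t)-m*a_t .$$
By right-continuity, for almost every $t$ the function $u_t$ is nonnegative everywhere. By \eqref{eq:balance}, $q_t^\ell$ converges weakly for every $t$ to a measure $q_t$ with $|q_t|\ge1$.

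\emph{Lattice retrial times: drift of the limit.} For almost every $t\in(\theta,1)$, we have $t\notin\{t_0,\dots,t_c\}$ and $\epsilon^{-1}\int_{t-\epsilon}^ta_s\,ds\to a_t$ weakly as $\epsilon\downarrow0$. Fix such a $t$, and let $K$ be the support of $q_t$. We check the hypotheses of Lemma~\ref{lem:circle} with $\lambda_0=\lambda(t)$ and $c_0=c(t)$.

If $\psi\ge0$ is continuous on $G$ and vanishes on $K$, then $q_t(\psi)=0\le q_{t-\epsilon}(\psi)$. For small $\epsilon$, \eqref{eq:balance} gives $\epsilon\lambda(t)H(\psi)\le\int_{t-\epsilon}^ta_s(\psi)\,ds$. This proves (i).

For (ii), represent $x\in K$ by a number in $(0,1]$, and take a short interval $J=(y,z)\ni x$ with rational endpoints. Then $q_t(J)>0$. For $s\in[t-\epsilon,t]$,
$$q^\ell_s(J)\ge q_t^\ell(J)-\nu^\ell([t-\epsilon,t]\times\TT),$$
and the right side is bounded away from zero for small $\epsilon$ and large $\ell$. By \eqref{eq:F3}, there is a failure in $n+J$ for all but $o(\ell)$ of the integers $n\in[(t-\epsilon)\ell,t\ell]$.

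If $g>0$, choose $J$ to contain no other point of $g\ZZ$. After a failure at $n+x$, all servers are busy on $[n+x,n+x+g)$. Hence $\iota((t-\epsilon,t)\times(x,x+g))=0$. Dividing by $\epsilon$ and letting $\epsilon\downarrow0$ shows that $u_t$ integrates to zero over $[x,x+g)$, where it is constant. Thus $u_t(x)=0$.

If $g=0$, let $J'=(2y-z,y)$. When there is a failure in $n+J$, each server that is idle at some time in $n+J'$ must start a service in $n+[2y-z,z]$. By the portmanteau theorem,
$$\iota((t-\epsilon,t)\times J')\le|J'|\,\zeta([t-\epsilon,t]\times[2y-z,z]).$$
Dividing by $\epsilon$ and letting $\epsilon\downarrow0$ yields $|J'|^{-1}\int_{J'}u_t\le a_t([2y-z,z])$. Shrinking $J$ to $x$ gives $u_t(x-)\le a_t(\{x\})$.

Lemma~\ref{lem:circle} now gives $|a_t|\ge\lambda(t)+\delta_0$ for almost every $t\in(\theta,1)$. Along the chosen subsequence,
$$\frac{Q(\ell)-Q(0)}{\ell}\to\int_0^1(\lambda(t)-|a_t|)\,dt\le\lambda\theta-\delta_0(1-\theta)=-\frac{\delta_0}2 .$$
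By weak compactness, the upper limit of the left side is at most $-\delta_0/2$ almost surely. These variables are bounded in $L^2$ by Lemma~\ref{lem:ren}(a), so the same bound holds for the upper limit of their means. This is a contradiction.
\end{proof}

\subsection{A Sufficient Condition for Stability}\label{ss:suff}

We return to the system that starts empty. Proposition~\ref{prop:drift} gives no information when most of the orbit has long residual times, and this is where the tails enter. Let $S_*$ be the minimum of $S$ and $\kappa-1$ independent size-biased copies of $S$, so that
$$\PP(S_*>x)=\PP(S>x)\bigl(\mu\E[S;S>x]\bigr)^{\kappa-1}.$$
Define $h_+(0)=0$ and
\begin{equation}\label{eq:hplus}
h_+(w)=\E\min\{1,wS_*^2\}=2w\int_0^{w^{-1/2}}x\,\PP(S_*>x)\,dx .
\end{equation}
Our sufficient test is
\begin{equation}\label{eq:testplus}
\int_0^\infty h_+(p(t))\,dt<\infty .
\end{equation}
The function $h_+$ is nondecreasing and concave. Hence \eqref{eq:testplus} does not depend on the unit of time, and $w\le Ch_+(w)$ for $w\le1$. In particular, \eqref{eq:testplus} implies $\E R<\infty$.

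We call $(n\ell,(n+1)\ell]$ \emph{block} $n$. Let $U_n$ be the $\kappa$th largest residual service time at time $n\ell$, where idle servers count as zero. Let $\xi_n=U_{n+1}$ if $U_{n+1}>(U_n-\ell)^+$, and let $\xi_n=0$ otherwise.

\begin{lemma}\label{lem:xi}
Uniformly in $n$ and in the past, $\E[\xi_n\mid\F_{n\ell}]=o(\ell)$. Moreover, $\E\min\{1,w\xi_n^2\}\le C_\ell h_+(w)$ for all $n$ and all $w\le1$.
\end{lemma}

\begin{proof}
If $\xi_n>0$, then $\kappa$ services have residual time at least $\xi_n$ at $(n+1)\ell$, and at least one of them started in block $n$. So $\xi_n$ is at most the longest service started in that block. Its conditional mean is at most $\sqrt\ell+C\ell\E(S-\sqrt\ell)^+=o(\ell)$.

Fix $x\ge1$. Call a service relevant if, for some $i\ge0$, it starts in block $n-i$ and is longer than $x+i\ell$. If $\xi_n>x$, there are $\kappa$ relevant services, the last of which starts in block $n$. Given the past at time $0$ or at any start, the mean number of later relevant services is at most
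$$C\ell\sum_{i\ge0}\PP(S>x+i\ell)\le C\ell\,\E[S;S>x],$$
and the mean number of those in block $n$ is at most $C\ell\,\PP(S>x)$. Counting $\kappa$-tuples in order of their starts and conditioning successively, we obtain $\PP(\xi_n>x)\le C_\ell\PP(S_*>x)$. Integration as in \eqref{eq:hplus} completes the proof.
\end{proof}

We will keep the backlog below a barrier that descends as a fixed time horizon approaches. The barrier is a regularization of $p^{-1/2}$.

\begin{lemma}\label{lem:barrier}
Assume \eqref{eq:testplus}. For integers $r\ge0$, let
$$b(r)=\min_{j=0,\dots,r}\bigl\{p(j\ell)^{-1/2}+r-j\bigr\}.$$
Then $b(r)\ge1$, $\ 0\le b(r+1)-b(r)\le1$, $\ p(r\ell)\le b(r)^{-2}$, and $\sum_rh_+(b(r)^{-2})<\infty$. In particular, $b(r)\to\infty$.
\end{lemma}

\begin{proof}
The first three statements follow from the definition and the monotonicity of $p$. If $b(r)\le y$, then $r\le j+y-1$ for some $j$ with $p(j\ell)^{-1/2}\le y$. These $j$ form an initial segment of the nonnegative integers, so
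$$\#\{r:b(r)\le y\}\le\#\{j:p(j\ell)^{-1/2}\le y\}+\lfloor y\rfloor .$$
Integrating against the measure $-d\,h_+(y^{-2})$ gives
$$\sum_{r\ge0}h_+(b(r)^{-2})\le\sum_{j\ge0}h_+(p(j\ell))+\sum_{i\ge1}h_+(i^{-2}).$$
The first sum on the right is finite by \eqref{eq:testplus}, and the second is at most $2\E S_*$.
\end{proof}

\begin{theorem}\label{thm:suff}
If $\rho<c$ and $\int_0^\infty h_+(p(t))\,dt<\infty$, then the $GI/GI/c$ retrial queue is stable.
\end{theorem}

\begin{proof}
\emph{Step 1: a backlog function.} Let $N_n(k)$ be the number of customers in orbit at time $n\ell$ with residual time at most $k\ell$. With $C_0=(\lambda+\delta)/\theta$, define
$$V_n=\max_{k\ge1}\{N_n(k)-3(k-1)\},\qquad W_n=V_n+C_0U_n .$$
Thus $0\le N_n(1)\le W_n$. Write $D_n=Q((n+1)\ell)-Q(n\ell)$. Customers with residual time above $(k+1)\ell$ stay in orbit during block $n$, so $N_{n+1}(k)\le N_n(k+1)+D_n$. Consequently,
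$$0\le W_{n+1}\le W_n+\Delta_n,\qquad \Delta_n=3+D_n+C_0\bigl(\xi_n-\min\{U_n,\ell\}\bigr).$$
By Lemmas~\ref{lem:ren}(a) and \ref{lem:xi},
\begin{equation}\label{eq:second}
\E\min\{1,w\Delta_n^2\}\le C_\ell h_+(w),\qquad w\le1 .
\end{equation}

The conditional mean of $\Delta_n$ is always at most $\lambda\ell+o(\ell)$. It is at most $-\delta\ell+o(\ell)$ if $U_n>\theta\ell$, by the choice of $C_0$. The same bound holds in a crowded state, by Proposition~\ref{prop:drift}. Call a customer in orbit a \emph{sleeper} if its residual time exceeds $\theta\ell$, and define $Y_n$ as we defined $V_n$ but counting only sleepers. If $U_n\le\theta\ell$ and the state is not crowded, then $W_n\le C_\ell+Y_n$. For large $\ell$ we conclude that
\begin{equation}\label{eq:first}
2W_n\E[\Delta_n\mid\F_{n\ell}]\le-\delta\ell W_n+(\delta+3\lambda)\ell\,(C_\ell+Y_n).
\end{equation}

\emph{Step 2: a time-dependent Lyapunov function.} Fix integers $T\ge1$ and $r_0$ with $b(r_0)\ge2$. For $0\le n\le T$, put $b_n=b(r_0+T-n)$ and $w_n=b_n^{-2}$. Let $\tau$ be the first $n\le T$ such that either $W_n\ge b_n$, or some customer in orbit at time $n\ell$ has its next attempt after time $(r_0+T)\ell$. Set $\tau=\infty$ if there is no such $n$. Define
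$$\mathcal W=\sum_{n<T}w_{n+1}\E[W_n;n<\tau],\qquad \mathcal Y=\sum_{n<T}w_{n+1}\E[Y_n;n<\tau],\qquad \mathcal E=\sum_{r\ge r_0}h_+(b(r)^{-2}).$$
These are finite, and $\sum_{n<T}w_{n+1}\le C\mathcal E$. No constant below depends on $T$ or $r_0$.

Let $\Phi_n=\min\{1,w_nW_n^2\}$, so that $\Phi_0=0$. For $n<\tau\wedge T$,
$$\Phi_{n+1}\le w_{n+1}W_n^2+2w_{n+1}W_n\Delta_n+4\min\{1,w_{n+1}\Delta_n^2\}.$$
This is clear if $\Delta_n\ge0$. If $\Delta_n<0$, it holds because $|\Delta_n|\le W_n<b_n\le2b_{n+1}$. Since $b_n-b_{n+1}\le1$ and $W_n<b_n$, we also have $w_{n+1}W_n^2\le\Phi_n+2w_{n+1}W_n$. Summing and using \eqref{eq:second} and \eqref{eq:first}, we find
\begin{equation}\label{eq:lyap}
\E\Phi_{\tau\wedge T}+(\delta\ell-2)\mathcal W\le(\delta+3\lambda)\ell\,\mathcal Y+C_\ell\mathcal E .
\end{equation}

\emph{Step 3: the sleepers.} The customers who attempt in block $j$ are the new arrivals and $N_j(1)$ old customers. For each of them, let $O$ be the overshoot of its clock at $(j+1)\ell$ and let $M=\lceil O/\ell\rceil$. Its next clock point then lies in block $j+M$. Given $\F_{j\ell}$ and the arrivals, these overshoots are independent. By Lemma~\ref{lem:ren}(c), the conditional probability that $M=i\ge2$ is at most
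$$\pi_i=C\ell\,\PP\bigl((i-1)\ell<R\le(i+1)\ell\bigr).$$
Hence the conditional mean of $M\mathbf 1\{O>\theta\ell\}$ is at most
$$\epsilon_\ell:=\omega(\theta\ell)+\sum_{i\ge2}i\pi_i\le\omega(\theta\ell)+C\,\E[R;R>\ell],$$
which tends to zero. Assume that $3\epsilon_\ell\le1$.

A sleeper at time $n\ell$ made its last attempt in some block $j<n$, for which $O>\theta\ell$ and $j+M\ge n$. We divide the pairs consisting of a customer and a block $j$ into three classes.

The first class consists of the new arrivals in block $j$. Summing over $j$, they account on average for at most $C\ell\epsilon_\ell$ sleepers at any time $n\ell$. They contribute at most $C_\ell\mathcal E$ to $\mathcal Y$.

The second class consists of the old customers with $M\le b_{j+1}/2$. Such a pair is counted only for $j<n\le j+M$. For these $n$ we have $b_{n+1}\ge b_{j+1}/2$, so $w_{n+1}\le4w_{j+1}$. As $N_j(1)\le W_j$, this class contributes at most $4\epsilon_\ell\mathcal W$.

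The third class consists of the old customers with $M>b_{j+1}/2$. For $j<\tau$, the value $M=i$ is possible in this class only if $i\ge2$ and $N_j(1)<b_j\le3i$. The conditional mean number of such pairs from block $j$ with $M=i$ is thus at most $3i\pi_i$. Let $Z_{n,k}$ count the pairs in this class with $j<n\wedge\tau$ and $n\le j+M<n+k$. For each $i$ at most $k$ values of $j$ are involved, so the conditional probabilities sum to at most $3k\epsilon_\ell\le k$. Lemma~\ref{lem:ren}(d) gives $\E e^{Z_{n,k}}\le e^{2k}$, and therefore
$$\E\max_{k\ge1}\{Z_{n,k}-3(k-1)\}\le\sum_{k\ge1}e^{2k-3(k-1)}\le C .$$

On $\{n<\tau\}$, the variable $Y_n$ is at most this maximum plus the number of sleepers from the first two classes. It follows that $\mathcal Y\le4\epsilon_\ell\mathcal W+C_\ell\mathcal E$. We now fix $\ell$ so large that, in addition, $\delta\ell-2-4(\delta+3\lambda)\ell\epsilon_\ell\ge1$. Then \eqref{eq:lyap} yields
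\begin{equation}\label{eq:closed}
\E\Phi_{\tau\wedge T}+\mathcal W\le C_\ell\mathcal E .
\end{equation}

\emph{Step 4: tightness.} If $\tau=n+1\le T$, then either $\Phi_\tau=1$, or a customer who attempts in block $n$ has overshoot above $(r_0+T-n-1)\ell$. By Lemmas~\ref{lem:ren}(c) and \ref{lem:barrier}, the latter has conditional probability at most $C\ell w_{n+1}$ for each such customer. By \eqref{eq:closed},
$$\PP(\tau\le T)\le\E\Phi_{\tau\wedge T}+C\ell\sum_{n<T}w_{n+1}\bigl(\E[W_n;n<\tau]+C\ell\bigr)\le C_\ell\mathcal E .$$
If $\tau>T$, then all residual retrial times at $T\ell$ are at most $r_0\ell$, and so
$$Q(T\ell)=N_T(r_0)\le b(r_0)+3r_0 .$$
By Lemma~\ref{lem:barrier}, $\mathcal E\to0$ as $r_0\to\infty$. Thus the orbit size and the largest residual retrial time at $T\ell$ are tight over $T$. Within a block the orbit grows by at most the number of arrivals, and the theorem follows.
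\end{proof}

When the interarrival times are unbounded, this conclusion extends to the usual regenerative form of stability.

\begin{corollary}\label{cor:regen}
Under the hypotheses of Theorem~\ref{thm:suff}, suppose that $A$ is unbounded. Then the time between successive arrivals that find the system empty has finite mean. For Poisson arrivals, $Q(t)$ converges in total variation to a proper distribution.
\end{corollary}

\begin{proof}
By Step 4 and Lemma~\ref{lem:ren}(b), there is $L$ such that, at each time $n\ell$, the orbit size and all residual times are at most $L$ with probability at least $1/2$. Choose $s_1$ and $0<r_1\le r_2$ with $\PP(S\le s_1)>0$ and $\PP(r_1\le R\le r_2)>0$. Let $L'=L+(L+1)(s_1+r_2)$, and choose $L''$ with $\PP(L'<A\le L'')>0$.

From such a state, require that the orbit customers and the next arrival have service times at most $s_1$, that their next $\lceil L'/r_1\rceil+1$ retrial times lie in $[r_1,r_2]$, and that the following interarrival time lies in $(L',L'']$. This event has probability bounded away from zero. On it, once the initial residual times have expired, the remaining service takes at most $(L+1)s_1$. There are also at most $L+1$ periods with all servers idle and the orbit nonempty, each of length at most $r_2$. So the system empties within time $L'$, and an arrival finds it empty within time $L+L''$.

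The mean number of regenerations therefore grows linearly, and the mean cycle is finite by the elementary renewal theorem. For Poisson arrivals each cycle ends with an independent exponential period. Its length then has a density, which gives convergence in total variation \cite[Chapter VI]{asmussen}.
\end{proof}

\subsection{A Necessary Condition for Stability}\label{ss:nec}

For $\rho<c$, let $\kappa'=\lfloor c-\rho\rfloor+1$. This is the least number of servers whose loss overloads the rest. Define $h_-(0)=0$ and
$$\Gamma(x)=\bigl(x\,\PP(S>x)\bigr)^{\kappa'},\qquad h_-(w)=2w\int_0^{w^{-1/2}}\Gamma(x)\,dx .$$
We first show that long services create quadratically many failures.

\begin{lemma}\label{lem:burst}
Let $\rho<c$ and $\E R<\infty$. There are $\eta,\gamma,x_0>0$ such that for all $t\ge0$ and $x\ge x_0$,
$$\PP\bigl(\text{at least }\gamma x^2\text{ failures in }(t,t+x]\bigm|\F_t\bigr)\ge\gamma\Gamma(x)$$
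on the event that the residual interarrival time at $t$ is at most $\eta x$. This event has probability at least $1/2$.
\end{lemma}

\begin{proof}
Since $(c-\kappa')\mu<\lambda$, we can choose $\eta>0$ with $(c-\kappa')\mu+4\eta<\lambda(1-2\eta)$. Take the service times after $t$, in order of their starts, from an independent sequence. Let $B$ be the event that at least $\kappa'$ of its first $\lfloor\eta x\rfloor$ terms exceed $x$. As $x\PP(S>x)\to0$, the binomial formula gives $\PP(B)\ge\Gamma(x)/C$ for large $x$. We may assume $\Gamma(x)>0$.

Conditioning on $B$ does not affect the later service times, the arrivals, or the clocks. After the $\lfloor\eta x\rfloor$th start, at least $\kappa'$ servers stay occupied until $t+x$. Thus, with conditional probability tending to one, there are at most $((c-\kappa')\mu+2\eta)x$ starts in $(t,t+x]$.

By the law of large numbers, with conditional probability tending to one at least $(\lambda(1-2\eta)-\eta)x$ customers arrive in $(t,t+(1-\eta)x]$ and have at least $\eta x/(2\E R)$ clock points by time $t+x$. At least $\eta x$ of them are then not admitted by $t+x$. They produce at least $\eta^2x^2/(2\E R)$ failures. The last assertion follows from Lemma~\ref{lem:ren}(b).
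\end{proof}

\begin{theorem}\label{thm:nec}
If the $GI/GI/c$ retrial queue is stable, then $\rho<c$, $\E R<\infty$, and
$$\int_0^\infty h_-(p(t))\,dt<\infty .$$
\end{theorem}

\begin{proof}
\emph{The load.} Attach the service times to the customers in advance, which does not change the law of the system. The service times of the customers in orbit are independent copies of $S$ given $Q(t)$. Stability and Lemma~\ref{lem:ren}(b) therefore make the total remaining work tight. This work dominates the workload of a single server of speed $c$ with the same input. If $\rho\ge c$, that $GI/GI/1$ workload is not tight unless $S=cA$ almost surely \cite[Chapter X]{asmussen}. The exception is excluded by \eqref{eq:nontrivial}.

\emph{The mean retrial time.} The variable $Q(T)$ counts the failures at times $s\le T$ whose retrial time exceeds $T-s$. Let
$$\Lambda(T)=\sum_{\text{failures at }s\le T}p(T-s).$$
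Lemma~\ref{lem:ren}(d) gives $\E\exp\{-Q(T)+(1-e^{-1})\Lambda(T)\}\le1$, so $\Lambda(T)$ is tight. Take $T=2^{n+1}$, and for $0\le j\le n$ call $(T-2^{j+1},T-2^j]$ \emph{window} $j$. Each failure in this window contributes at least $p(2^{j+1})$ to $\Lambda(T)$.

Divide the customers into consecutive groups of $c+1$. Call a group good if its first $c$ service times all exceed the time between its first and last arrivals. Groups are good independently, with positive probability by \eqref{eq:nontrivial}, and some member of a good group fails on arrival. By the law of large numbers and the tightness of renewal overshoots, there are $\gamma_1>0$ and $j_0$, independent of $n$, such that each window $j\ge j_0$ contains at least $\gamma_12^j$ good groups with probability at least $1/2$. Markov's inequality, applied to the total weight of the other windows, gives
$$\PP\Bigl(\Lambda(T)\ge\frac{\gamma_1}4\sum_{j=j_0}^n2^jp(2^{j+1})\Bigr)\ge\frac13 .$$
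Hence $\sum_j2^jp(2^{j+1})<\infty$, which is equivalent to $\E R<\infty$.

\emph{The integral test.} Choose $t_j\in[2^{j+1},2^{j+2}]$ at which $h_-(p(\cdot))$ is at least its average over that interval, and set $p_j=p(t_j)\le p(2^{j+1})$. In each window $j\le n$, consider the dyadic subintervals $I$ with $x_0\le|I|\le p_j^{-1/2}$, and give $I$ the weight $y_I=|I|^2p_j\le1$. Summing over lengths shows that
\begin{equation}\label{eq:pack}
\sum_{I'\subset I}y_{I'}\le2y_I .
\end{equation}

Let $I=(t,t+x]$. By Lemma~\ref{lem:burst} and thinning with an independent uniform variable, there is an event $E_I$ on which $I$ contains at least $\gamma x^2$ failures, and for which
$$\PP(E_I\mid\F_t)=\gamma\Gamma(x)\,\mathbf 1\{\text{the residual interarrival time at }t\text{ is at most }\eta x\}.$$
We use independent uniform variables for different intervals. Then $\gamma\Gamma(|I|)/2\le\PP(E_I)\le\gamma\Gamma(|I|)$, and $\PP(E_I\cap E_{I'})\le\gamma^2\Gamma(|I|)\Gamma(|I'|)$ for disjoint $I$ and $I'$. Put
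$$Z=\sum_Iy_I\mathbf 1_{E_I},\qquad z_n=\gamma\sum_Iy_I\Gamma(|I|).$$
Two dyadic intervals are either disjoint or nested, so \eqref{eq:pack} gives $\E Z\ge z_n/2$ and $\E Z^2\le z_n^2+4z_n$. The maximal intervals $I$ for which $E_I$ occurs are disjoint, so \eqref{eq:pack} also gives $\Lambda(T)\ge\gamma Z/2$. If $z_n\to\infty$, the Paley--Zygmund inequality would give $\PP(Z\ge z_n/4)\ge1/16-o(1)$, contrary to the tightness of $\Lambda(T)$. Therefore
\begin{equation}\label{eq:dyadic}
\sum_j2^jp_j\Sigma_j<\infty,\qquad\text{where }\ \Sigma_j=\sum_{i:\ x_0\le2^i\le\min\{2^j,\,p_j^{-1/2}\}}2^i\Gamma(2^i).
\end{equation}

The function $\Gamma$ is bounded, it is at most $2^{\kappa'}\Gamma(2^i)$ on $[2^i,2^{i+1}]$, and it is at most $Cx\PP(S>2^j)$ for $x\ge2^j$. Hence
$$h_-(p_j)\le C\bigl(p_j+p_j\Sigma_j+\PP(S>2^j)\bigr).$$
By \eqref{eq:dyadic} and the finiteness of $\E R$ and $\E S$, we obtain $\sum_j2^jh_-(p_j)<\infty$. The choice of $t_j$ completes the proof.
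\end{proof}

Together, the two theorems give an exact criterion.

\begin{corollary}\label{cor:exact}
\begin{enumerate}
\item[(a)] Suppose that $\rho>c-1$, as is always the case for one server. Then the retrial queue is stable if and only if
$$\rho<c\qquad\text{and}\qquad\int_0^\infty\E\min\{1,S^2\,\PP(R>t)\}\,dt<\infty .$$
\item[(b)] Suppose that $\rho<c$ is not an integer and that $\E[S;S>x]=O(x\PP(S>x))$ as $x\to\infty$. Then the retrial queue is stable if and only if \eqref{eq:testplus} holds.
\end{enumerate}
\end{corollary}

\begin{proof}
If $c-1<\rho<c$, then $\kappa=\kappa'=1$ and $h_+(w)=h_-(w)=\E\min\{1,wS^2\}$. In case (b) we have $\kappa=\kappa'$, and \eqref{eq:hplus} gives $h_+(w)\le C(w+h_-(w))$. Apply Theorems~\ref{thm:suff} and \ref{thm:nec}.
\end{proof}

\section{Applications}\label{sec:app}

We illustrate the criterion in two settings, one for each of the effects described in the introduction.

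\subsection{Fixed Timeouts and Delay Loops}

A packet in a fiber loop, or a client with a fixed timeout, returns after a constant delay. Such customers never randomize their phases. The next result shows that this causes no loss of capacity beyond the rounding of the service times.

\begin{corollary}\label{cor:moments}
Suppose that $\E R^\alpha<\infty$ and $\E S^\beta<\infty$ for some $\alpha,\beta\ge1$ with $\alpha\beta\ge2$. Then the $GI/GI/c$ retrial queue is stable if and only if $\rho<c$.
\end{corollary}

\begin{proof}
We have $h_+(w)\le\E\min\{1,wS^2\}$. If $\alpha=1$, the integral in \eqref{eq:testplus} is at most $\E S^2\,\E R$. If $\alpha>1$, then $p(t)\le Ct^{-\alpha}$ and the integral is at most $C\,\E S^{2/\alpha}$. Both bounds are finite.
\end{proof}

Taking $\alpha=2$ covers every service distribution with finite mean. In particular, the $M/G/c$ queue with any constant retrial time is stable exactly when $\lambda\E S<c$, and it then converges to equilibrium by Corollary~\ref{cor:regen}.

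\subsection{Heavy-Tailed Services and Retrials}

When both the service times and the retrial times have infinite variance, the load alone may not determine stability.

\begin{corollary}\label{cor:power}
Suppose that $\PP(R>t)\asymp t^{-\alpha}$ and $\PP(S>t)\asymp t^{-\beta}$ as $t\to\infty$, where $\alpha,\beta>1$, and that $\rho<c$ is not an integer. Then the retrial queue is stable if and only if
$$\alpha\bigl(1+\lceil c-\rho\rceil(\beta-1)\bigr)>2 .$$
\end{corollary}

\begin{proof}
Corollary~\ref{cor:exact}(b) applies, and $x\PP(S_*>x)\asymp x^{-v}$ with $v=\kappa(\beta-1)$. If $v<1$, then $h_+(w)\asymp w^{(1+v)/2}$ as $w\downarrow0$, so \eqref{eq:testplus} holds exactly when $\alpha(1+v)>2$. If $v\ge1$, then $h_+(w)=O(w\log(1/w))$, and both \eqref{eq:testplus} and the stated inequality hold.
\end{proof}

For one server the condition is $\alpha\beta>2$. For instance, the $M/G/1$ retrial queue with Pareto service and retrial times of index $4/3$ is unstable at every positive arrival rate, although all of its means are finite. With the same distributions and the same arrival rate, a second server restores stability whenever $\rho<1$. Hence no condition on the means alone can characterize stability in this model, even for Poisson arrivals and distributions with densities.

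\section{Conclusion and Final Remarks}\label{sec:end}

We have found the exact stability condition for the single server retrial queue with renewal arrivals and arbitrary service and retrial distributions. It consists of a load condition for the rounded service times and an integral test that couples the two tails. For several servers, our conditions are exact under the hypotheses of Corollary~\ref{cor:exact} or Corollary~\ref{cor:moments}.

A gap remains for several servers. Our two tests can disagree only when $\rho\le c-1$, both $S$ and $R$ have infinite variance, and either $\rho$ is an integer or the service tail violates the condition in Corollary~\ref{cor:exact}(b). We do not determine the boundary in these cases. It would also be of interest to add a finite waiting room when the retrial times are lattice. A customer may then start service at a phase other than its own, so the argument of Subsection~\ref{ss:drift} does not apply directly.

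\end{document}
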